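# Truthful Iterative Packing via Rounded Bids

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chekuri and Gamzu proved that greedy iterative packing is monotone whenever its single bin oracle is monotone and loser-independent. By supplying such an oracle for knapsack, they obtained truthful $(2+\epsilon)$-approximate mechanisms for multiple knapsack, generalized assignment, and online auctions of expiring goods.

We give a simpler, self-contained proof of these results. The two hypotheses on the oracle amount to one condition, which passes directly from the calls of an algorithm to the whole algorithm. For the oracle, we round each value to its leading bits, independently of all other bids, and solve the rounded instance *exactly* with one dynamic program. Its incentive properties are then those of exact optimization, and the enumeration and comparison of scales disappear.

## 1 Introduction

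For single-minded agents, a monotone allocation algorithm yields a truthful mechanism [10, 3]. Monotonicity, however, is easily lost when algorithms are combined. Suppose that bins are filled one after another, each by a monotone algorithm. An agent who wins in the second bin may, by raising her bid, alter the contents of the first. She then meets different competitors in the second bin and may lose.

Chekuri and Gamzu [4] ruled this out by requiring the single bin algorithm to be *loser-independent*. Their argument has two parts. The first is a composition theorem for such algorithms. The second, which takes most of the work, is a monotone and loser-independent approximation scheme for knapsack. We simplify both.

### 1.1 Our results

We prove the composition theorem [4, Theorem 2.5] for arbitrary oracles, which may differ from bin to bin, and its online version [4, Theorem 3.3]. The original proof is already short. Ours needs no distinguished bin and no case distinction, and it shows that loser-independence is preserved as well.

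The larger saving is in the oracle. The proof in [4, Theorem 2.10] imports the monotonicity and the approximation guarantee of the scheme of Briest, Krysta and Vöcking [3]. That scheme truncates and rounds the values at many scales, runs a dynamic program at each, and compares the results. Loser-independence then takes a further three-case analysis, because a bid can change both the winning scale and the set of scales examined. We replace this scheme by one that maximizes a single additive objective. One three-sentence argument gives both incentive properties. We recover the following mechanisms, all deterministic and running in time polynomial in the input length and $1/\epsilon$.

**An offline setting.** Truthful $(2+\epsilon)$-approximate mechanisms for multiple knapsack with single-minded agents and for generalized assignment with single-parameter agents. For multiple knapsack with equal capacities, the ratio is $e/(e-1)+\epsilon$.

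**An online setting.** A truthful $(2+\epsilon)$-competitive mechanism for dynamic auctions with expiring multi-items, and a truthful $2$-competitive mechanism when each time slot offers one item.

These are Corollaries 2.11, 2.12, 3.4 and 3.5 of [4]. No outside result is used in the proofs, and the standard facts on greedy packing and payments are proved in the appendix. We do not treat the further extensions that [4] only sketches.

### 1.2 Related work

The classical knapsack FPTAS is due to Ibarra and Kim [8], and the first monotone one to Briest, Krysta and Vöcking [3]. Babaioff, Dobzinski and Ron [2, Appendix A] gave another monotone FPTAS, which uses a single scale. It chooses a power of four according to the highest bid and treats the top bidder specially. Since the rounding of one bid still depends on the others, monotonicity requires its own argument, and iterative packing would require loser-independence in addition. Our rounding has no such dependence.

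The algorithmic ingredients have clear precedents. Lawler [9] and Mastrolilli and Hutter [11] round larger profits more coarsely, and dynamic programming over lists is classical. Orlin, Schulz and Sengupta [12] introduced the $L$-bit precision model, in which knapsack and some other NP-hard problems become tractable. We claim no novelty for that phenomenon, of which Lemma 2.5 is an instance. Our contribution is to use it in place of the scaling machinery of [3, 4].

The observation that exact optimization is loser-independent appears in [4]. Condition $(*)$ below is an analogue for bids of the irrelevance of rejected contracts in matching theory [1]. The greedy bounds are standard [5, 6, 4], and the online single-item mechanism is that of Hajiaghayi et al. [7].

## 2 The General Setting

There are bins $1,\dots,m$ and items $U=\{1,\dots,n\}$, each owned by an agent. Item $i$ has value $v_i>0$, and each bin has a downward closed family of feasible sets. The goal is to assign disjoint feasible sets to the bins so as to maximize the total value. For any item attribute $x$, we write $x(S)=\sum_{i\in S}x_i$.

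An *oracle* $\mathcal A_j$ for bin $j$ is a deterministic algorithm. It receives a set of participants with their bids, and returns a solution that selects a feasible subset of them. *Iterative packing* starts with $R_1=U$. For $j=1,\dots,m$, it puts in bin $j$ the set $S_j$ that $\mathcal A_j$ selects from $R_j$, and sets $R_{j+1}=R_j\setminus S_j$.

### 2.1 Preliminaries

A *single-minded* agent bids a pair $(o,v)$, meaning that she has value $v$ for the object $o$ or any extension of it, and value zero otherwise. For knapsack, the object is an amount of space. A bid $(o',v')$ *improves* $(o,v)$ if $o$ extends $o'$ and $v'\ge v$; equality is allowed. For a *single-parameter* agent, the object is public and only the value varies.

Throughout, $b$ and $b'$ denote bid profiles that agree outside one agent $i$, with $b'_i$ improving $b_i$.

**Definition 2.1.** An algorithm $\mathcal A$ is *monotone* if, for all such $i,b,b'$, selecting $i$ at $b$ implies selecting $i$ at $b'$. It is *loser-independent* if, for all such $i,b,b'$ with $i$ not selected at $b$, either $i$ is selected at $b'$ or $\mathcal A(b')=\mathcal A(b)$.

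A monotone algorithm becomes a truthful mechanism when each winner receives exactly her reported object and pays her critical value (Appendix A.2).

### 2.2 A motivating example

The classical FPTAS rounds values down to multiples of $\epsilon v_{\max}/n$, and keeps a lightest set for each rounded total. Take $\epsilon=2/5$, capacity $10$, and four items with (size, value) pairs
$$(5,9),\quad(4,6),\quad(5,7),\quad(10,10).$$
The rounding unit is $1$, and items 1 and 3 win. If item 4 raises its value to $12$, the unit becomes $1.2$ and the scaled values are $7,5,5,10$. Item 4 still loses, but now items 1 and 2 win.

The loser affected the outcome through the rounding unit. We will therefore let each value determine its own unit.

### 2.3 A sufficient condition

The following condition says that a loser can weaken her bid without any effect:
$$\text{if $i$ is not selected at $b'$, then }\mathcal A(b)=\mathcal A(b').\tag{$*$}$$

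**Lemma 2.2.** *An algorithm is monotone and loser-independent if and only if $(*)$ holds for all $i,b,b'$.*

**Proof.** All three conditions hold trivially when $i$ is selected at $b'$, so suppose she is not. Monotonicity says that she is not selected at $b$, and loser-independence then says that $\mathcal A(b)=\mathcal A(b')$. Conversely, this equality implies both properties. ∎

**Theorem 2.3.** *If every oracle $\mathcal A_j$ is monotone and loser-independent, then so is iterative packing.*

**Proof.** We verify $(*)$. If $i$ is not selected at $b'$, then no oracle call in that run selects her. Replace $b'$ by $b$. A call that receives the same participants as before returns the same answer by $(*)$, and so passes the same participants to the next call. By induction, all answers are unchanged. ∎

### 2.4 Applications

**The knapsack oracle.** Let the bin have capacity $W$, and let item $i$ have size $w_i\ge0$. All input numbers are rational. Fix $\epsilon\in(0,1]$ and put $K=\lceil1/\epsilon\rceil$. Define $\delta_i$ and the *rounded value* $r_i$ by
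$$K\delta_i\le v_i<2K\delta_i,\qquad \delta_i\in\{2^k:k\in\mathbb Z\},\qquad r_i=\delta_i\lfloor v_i/\delta_i\rfloor .$$
Equivalently, $r_i$ is the largest point not exceeding $v_i$ in the fixed grid
$$G=\{a2^k: a,k\in\mathbb Z,\ K\le a<2K\}.$$
Thus $r_i$ is a non-decreasing function of $v_i$ alone, and
$$r_i\le v_i<r_i+\delta_i\le(1+\epsilon)r_i.\tag{1}$$

Give item $i$ the *key* $\kappa_i=(r_i,-w_i,-2^i)$, and compare the sums $\kappa(S)$ lexicographically. The last two coordinates only break ties, and distinct sets have distinct keys. The oracle is defined by one rule:

> **RoundedPack.** Return the set $S$ of participants with $w(S)\le W$ that maximizes $\kappa(S)$.

**Lemma 2.4.** *RoundedPack is a $(1+\epsilon)$-approximation and satisfies $(*)$. Moreover, deleting an unselected agent does not change its output.*

**Proof.** The output $S$ maximizes $r$ among feasible sets. By (1), every feasible $T$ satisfies $v(T)\le(1+\epsilon)r(T)\le(1+\epsilon)v(S)$.

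Now let $i\notin S$ lower her value, increase her size, or leave. No new set becomes feasible and no key increases, while the size and key of $S$ are unchanged. Hence $S$ is still the maximizer. ∎

It remains to compute the maximizer. We run the usual dynamic program from the coarsest unit to the finest, and keep only the top of the list. In the algorithm, $n$ is the number of participants.

---
**Algorithm 1** Computing RoundedPack

**Input:** The participants, their bids, and the capacity $W$
**Output:** The feasible set of largest key

1. $L\leftarrow\{\emptyset\}$
2. **for** each participant $i$, in non-increasing order of $\delta_i$, **do**
3. &emsp; add to $L$ all feasible sets $S\cup\{i\}$ with $S\in L$
4. &emsp; among sets in $L$ of equal rounded value, keep only the one of largest key
5. &emsp; if $|L|>2Kn$, keep only the $2Kn$ sets of largest rounded value
6. **return** the set in $L$ of largest key

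---

**Lemma 2.5.** *Algorithm 1 returns the feasible set of largest key. After rounding, it uses $O(n^2/\epsilon)$ arithmetic operations.*

**Proof.** Let $O$ be that set. In the iteration of item $i$, let $P$ consist of the items of $O$ processed so far, including $i$ if $i\in O$, and let $Q=O\setminus P$. We show by induction that $P$ is in $L$ at the end of the iteration. It is in $L$ after line 3, by the induction hypothesis.

Suppose line 4 discards $P$ in favor of $T$. Then $r(T)=r(P)$ and $\kappa(T)>\kappa(P)$, so $w(T)\le w(P)$. As $T$ is disjoint from $Q$, the set $T\cup Q$ is feasible and has a larger key than $O$, a contradiction.

Suppose line 5 discards $P$. Then $L$ contains $2Kn$ distinct rounded values above $r(P)$. The units are powers of two in non-increasing order, so these values and $r(P)$ are all multiples of $\delta_i$. Hence some feasible $T\in L$ has $r(T)\ge r(P)+2Kn\delta_i$. But each item of $Q$ has rounded value less than $2K\delta_i$, so $r(T)>r(P)+r(Q)=r(O)$, a contradiction.

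Thus $O$ is in the final list and is returned. For the running time, store each set as its key, whose last coordinate encodes the set, and keep $L$ sorted. Each iteration merges two lists of length at most $2Kn$. All numbers have polynomial bit length. ∎

Lemmas 2.2, 2.4 and 2.5 give the required oracle.

**Theorem 2.6.** *RoundedPack is a monotone and loser-independent FPTAS for knapsack with single-minded agents.*

**The multiple knapsack and generalized assignment problems.** In *multiple knapsack*, bin $j$ has capacity $W_j$, and both $w_i$ and $v_i$ are private. In *generalized assignment*, item $i$ has a public size $w_{ij}$ in bin $j$, and only $v_i$ is private.

**Corollary 2.7.** *Both problems admit truthful $(2+\epsilon)$-approximate mechanisms running in time polynomial in the input length and $1/\epsilon$. For multiple knapsack with equal capacities, the ratio is $e/(e-1)+\epsilon$.*

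**Proof.** Use RoundedPack in every bin, with the capacity and sizes of that bin. The allocation is monotone by Theorems 2.3 and 2.6, and Appendix A.2 supplies the payments. The ratios follow from Lemma A.1 with $\alpha=1+\epsilon$, and with $\alpha=1+\epsilon/2$ for equal capacities. ∎

## 3 The Online Setting

Now bin $j$ must be filled at time $j$. A bid $(o,v,a,d)$ includes arrival and departure times, and the oracle for bin $j$ sees the unpacked agents with $a\le j\le d$. As in [4], an agent can only report a window contained in her true one. Improving a bid now also allows widening its window. Agent labels are fixed and do not depend on the reports.

### 3.1 A sufficient condition

We regard absence as a bid $\bot$ that is never selected and that every bid improves. Loser-independence of an oracle is understood to include this bid. The same convention is used in the proof of [4, Theorem 3.3].[^1]

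**Theorem 3.1.** *If every oracle is monotone and loser-independent, then so is online iterative packing.*

**Proof.** A bid $(o,v,a,d)$ presents $(o,v)$ to the bins in $[a,d]$ and $\bot$ to the others. Improving it improves the bid presented to every bin. The proof of Theorem 2.3 therefore applies unchanged. ∎

### 3.2 Applications

In a *dynamic auction with expiring multi-items*, slot $j$ offers $W_j$ identical units, and agent $i$ wants $w_i$ units in a single slot of her window. The single-item auction is the case $W_j=w_i=1$.

**Corollary 3.2.** *Dynamic auctions with expiring multi-items admit a truthful $(2+\epsilon)$-competitive mechanism for single-minded agents. The single-item case admits a truthful $2$-competitive mechanism.*

**Proof.** By Lemma 2.4, RoundedPack satisfies $(*)$ also for $b_i=\bot$. Apply Theorem 3.1, Lemma A.1 and Appendix A.2. In the single-item case, omit the rounding. The oracle then picks a highest bidder, breaking ties by label, and Lemma 2.4 holds with ratio $1$. ∎

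[^1]: The convention is necessary. Consider an oracle that ignores bids and selects $y$ from $\{x,y\}$, $x$ from $\{x,y,i\}$, $y$ from $\{y,i\}$, and $i$ from $\{i\}$. Give $x$ the window $\{1\}$ and $y$ the window $\{1,2\}$. Then $i$ wins with window $\{2\}$ and loses with window $\{1,2\}$.

## A Standard Facts

### A.1 The performance guarantees of iterative packing

**Lemma A.1.** *With $\alpha$-approximate oracles, iterative packing has ratio at most $\alpha+1$, both offline and online. Offline, if all bins have the same feasible sets, the ratio is at most $1/(1-e^{-1/\alpha})\le\alpha e/(e-1)$.*

**Proof.** Let $O_1,\dots,O_m$ be an optimal packing, of value $\mathrm{OPT}$, and let $S=\bigcup_jS_j$. The set $O_j\setminus S$ is available and feasible when bin $j$ is filled, so $\alpha v(S_j)\ge v(O_j\setminus S)$. Summing over $j$ gives $\alpha v(S)\ge\mathrm{OPT}-v(S)$.

For identical bins, let $P_j=S_1\cup\dots\cup S_j$ and $D_j=\mathrm{OPT}-v(P_j)$, with $P_0=\emptyset$. The $m$ sets $O_\ell\setminus P_{j-1}$ are all available and feasible for bin $j$, and their total value is at least $D_{j-1}$. Hence $v(S_j)\ge D_{j-1}/(\alpha m)$, and
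$$D_m\le\Bigl(1-\frac1{\alpha m}\Bigr)^m\mathrm{OPT}\le e^{-1/\alpha}\,\mathrm{OPT}.$$
Finally, $1-e^{-1/\alpha}\ge(1-1/e)/\alpha$ by the concavity of $1-e^{-x}$ on $[0,1]$. ∎

### A.2 Payments

**Truthfulness.** Fix a monotone algorithm and all bids except that of agent $i$. Write her bid as $(x,v)$, where $x$ consists of her object and, online, her window. Her *critical value* $\theta(x)$ is the infimum of the values with which she wins when reporting $x$, or $\infty$ if there are none. She pays $\theta(x)$ if she wins, and nothing otherwise.

Reporting her true type $(x,v)$ gives utility $\max\{0,v-\theta(x)\}$. Another report $(x',v')$ can give positive utility only if she wins and the reported object extends her true one. In that case $(x,u)$ improves $(x',u)$ for every value $u$, so $\theta(x')\ge\theta(x)$ by monotonicity. Her utility is then at most $v-\theta(x)$, so the mechanism is truthful.

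**Computation.** Run iterative packing with RoundedPack and without $i$. Let $R_j$ be the participants and $S_j$ the winners in bin $j$. By Lemma 2.4, the run with $i$ agrees with this one until some bin selects her.

For each bin $j$ that she can attend and in which she fits, let $T_j$ be the output of RoundedPack on $R_j$ with the capacity reduced by her size. The best feasible subset of $R_j\cup\{i\}$ containing $i$ is $T_j\cup\{i\}$, and the best one avoiding her is $S_j$. Thus she wins exactly when, for some such $j$,
$$\kappa(T_j)+\kappa_i>\kappa(S_j).$$

Put $g_j=r(S_j)-r(T_j)\ge0$. The displayed test reads either $r_i\ge g_j$ or $r_i>g_j$, according to the last two coordinates, which do not involve $v_i$. Its threshold in $v_i$ is $0$ if $g_j=0$, and otherwise is the least point of $G$ that passes the test. Without rounding, the threshold is $g_j$.

The critical value is the least of these thresholds, and computing it takes at most $2m$ oracle calls. Online, it is determined by her reported departure time.
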